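\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the characterizations of the Hardy space associated to a divergence form elliptic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Let $L=-\dv A\nabla$ be elliptic, with bounded complex coefficients. Hofmann and Mayboroda proved that molecules adapted to $L$, and the square and non-tangential maximal functions of its heat and Poisson semigroups, all define the same Hardy space.

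We give a short proof of this theorem for the full range of molecular parameters. Its main step is one weighted energy estimate on the whole half-space, which replaces the good-$\lambda$ arguments on sawtooth domains for both semigroups. We also show that the theorem fails if molecular series are required to converge only in $L^1$.
\end{abstract}

\section{Introduction and statement of main results}

The Hardy space $H^1(\RR^n)$ owes much of its usefulness to having several quite different descriptions. Fefferman and Stein \cite{FS} proved that the area integral and the non-tangential maximal function of a Poisson integral have comparable $L^1$ norms. Coifman \cite{Co} and Latter \cite{La} showed that these norms are finite exactly for sums of atoms. Hofmann and Mayboroda \cite{HM} extended these results from the Laplacian to operators whose heat semigroup may have no pointwise kernel bounds, and may be unbounded on $L^p$ for $p$ near $1$. Our purpose is to give a short proof of their theorem.

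Let $A$ be a measurable complex $n\times n$ matrix on $\RR^n$ such that, for some $0<\lambda\le\Lambda<\infty$,
\[
\lambda|\xi|^2\le \re A\xi\cdot\bar\xi,\qquad |A\xi|\le\Lambda|\xi|,\qquad \xi\in\mathbb{C}^n .
\]
Let $L=-\dv A\nabla$ be the operator defined by the corresponding form. We write $(p_L,\widetilde p_L)$ for the largest open interval of exponents $p>1$ for which $e^{-tL}$ is uniformly bounded on $L^p$. It contains $2$.

We first describe the molecular spaces. For a cube $Q$ of sidelength $l(Q)$, put $S_0(Q)=Q$ and $S_i(Q)=2^iQ\setminus2^{i-1}Q$, $i\ge1$. Fix
\begin{equation}\label{eq1.1}
p_L<p<\widetilde p_L,\qquad \eps>0,\qquad M\in\mathbb{N},\quad M>n/4 .
\end{equation}
A function $m$ is a $(p,\eps,M)$-\emph{molecule} adapted to $Q$ if there are $b_0=m,b_1,\dots,b_M\in L^p$ with $l(Q)^2Lb_k=b_{k-1}$ for $k\ge1$ and
\begin{equation}\label{eq1.2}
\|b_k\|_{L^p(S_i(Q))}\le 2^{-i\eps}|2^iQ|^{1/p-1},\qquad i\ge0,\quad 0\le k\le M .
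\end{equation}
Consider the functions $f=\sum\lambda_jm_j$, where the $m_j$ are molecules, $\sum|\lambda_j|<\infty$, and the series converges in $L^p$. Give them the norm $\inf\sum|\lambda_j|$, and let $H^1_L$ be the completion. If we admit only representations whose cubes satisfy $\inf_jl(Q_j)>0$, convergence in $L^p$ is automatic. We then obtain a normed space $\widehat H^1_L$, whose completion is denoted by $\widetilde H^1_L$.

Next, for a function $F$ on $\RR^{n+1}_+$, let
\begin{align*}
SF(x)&=\Big(\iint_{|x-y|<t}|F(y,t)|^2\,\frac{dy\,dt}{t^{n+1}}\Big)^{1/2},\\
\cN F(x)&=\sup_{|x-y|<t}\Big(\frac1{t^n}\int_{B(y,t)}|F(z,t)|^2\,dz\Big)^{1/2},
\end{align*}
and define
\begin{align*}
S_hf&=S(t^2Le^{-t^2L}f),& \cN_hf&=\cN(e^{-t^2L}f),\\
S_Pf&=S(t\nabla e^{-t\sqrt L}f),& \cN_Pf&=\cN(e^{-t\sqrt L}f).
\end{align*}
Here $\nabla$ is the gradient in $y$. If $T$ is one of these four operators, $H^1_T$ is the completion of $\{f\in L^2:Tf\in L^1\}$ in the norm $\|Tf\|_1$.

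\begin{theorem}\label{t1.1}
Let $p,\eps,M$ satisfy \eqref{eq1.1}.

(i) For every $f\in L^2$, with infinite values allowed,
\[
\|f\|_1\lesssim\|S_hf\|_1\approx\|\cN_hf\|_1\approx\|S_Pf\|_1\approx\|\cN_Pf\|_1 .
\]

(ii) The spaces $H^1_L$, $\widetilde H^1_L$, $H^1_{S_h}$, $H^1_{\cN_h}$, $H^1_{S_P}$, $H^1_{\cN_P}$ coincide. More precisely, $\widehat H^1_L\cap L^2$ is a dense subspace of each, and the six norms are equivalent on it. In particular, $H^1_L$ does not depend on $p,\eps,M$.
\end{theorem}

This is Theorem 1.1 of \cite{HM}, with convergence of molecular series understood as in the correction \cite{HM2}. By (i), it makes no difference whether $\|f\|_1$ is added to the norm of $H^1_T$, as it is in \cite{HM}. The original definition of $H^1_L$ did not require convergence in $L^p$, and \cite{HM2} voices the suspicion that the result may then be false. Auscher, McIntosh and Morris \cite{AMM} showed that convergence in $L^1$ suffices under an ultracontractivity assumption. Proposition~\ref{p6.1} shows that in general it does not. The $BMO$ theory of \cite{HM} is not considered here.

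The theorem has been reproved and extended, in whole or in part, in \cite{JY,HMM,CMY,MP,AE}. Its hardest step is to bound a square function by a maximal function. The proofs of this step known to us follow \cite{FS}. One integrates by parts on a sawtooth domain over a level set of the maximal function, with a sharp or a smooth cutoff. One then controls the boundary layer by Caccioppoli's inequality and integrates the resulting distribution inequality.

We proceed differently. Let $u$ be the heat or Poisson extension of $f$ for $L$, and let $v$ be the corresponding extension of $(\cN u)^{1/2}$ \emph{for the Laplacian}. Differentiating $\int|u|^2v^{-2}\,dy$ in $t$, once or twice according to the case, gives
\begin{equation}\label{eq1.3}
\iint_{\RR^{n+1}_+}\frac{|\nabla u|^2}{v^2}\,t\,dy\,dt\le C\|\cN u\|_1 .
\end{equation}
The square function bound follows by the Cauchy--Schwarz inequality. No level set, sawtooth domain or Caccioppoli inequality enters this step.

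The rest of the proof is shortened as well. Only one operator, $\cN_h$, has to be estimated on molecules, and no off-diagonal estimate for the Poisson semigroup is needed. We also quote no $L^p$ theory of square functions and no theorem on tent spaces. The bound needed to construct molecules with $p>2$ comes from \eqref{eq1.3} with a different power of $v$.

Several ingredients have precedents. Dividing the energy by a majorant and finishing with H\"older's inequality is the idea of Stein's proof of the $g$-function inequality \cite[Ch.~IV]{St}, and of proofs of Davis's martingale inequality \cite{Ga}, \cite[\S7.2]{ZK}. Merryfield \cite{Me} replaced the sawtooth domain by a smooth extension of the indicator of a level set. In this line, Li, Li, Song and Yan \cite{LLSY} treat Schr\"odinger operators using the Poisson extension of that indicator for the Laplacian. These are the arguments closest to \eqref{eq1.3} that we know. Lemma~\ref{l2.2} is in the spirit of the factorization of tent spaces \cite{CV} and of the weighted estimates in \cite{AHM}. Other debts are indicated where they occur.

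Section 2 lists the standard facts that we use and proves two elementary lemmas. Section 3 compares square and maximal functions, Section 4 deals with molecules, and Section 5 completes the proof. Section 6 contains the counterexample, which is not needed for Theorem~\ref{t1.1}.

\section{Notation and preliminaries}

We write $\cM$ for the centered Hardy--Littlewood maximal operator, $F(t)$ for $F(\cdot,t)$, and
\[
T_{k,t}=(t^2L)^ke^{-t^2L},\qquad \cH=L^2(\RR^{n+1}_+,dy\,dt/t).
\]
Constants depend only on $n,\lambda,\Lambda$, the fixed parameters and exponents, and the constants in \eqref{eq2.1}. We use three standard facts about $L$. They apply equally to $L^*$, for which $p_{L^*}=(\widetilde p_L)'$.

\medskip
\noindent\emph{Off-diagonal estimates} (\cite{Au}; see also \cite[\S3]{AHM}). Let $k\ge0$ and $p_L<r\le s<\widetilde p_L$. If $f\in L^r$ is supported in $E$, then $T=T_{k,t}$ satisfies
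\begin{equation}\label{eq2.1}
\|Tf\|_{L^s(E')}\le Ct^{n/s-n/r}e^{-c\dist(E,E')^2/t^2}\|f\|_r .
\end{equation}
For $r=s=2$ this also holds for $T=t\nabla T_{k,t}$ and, by duality, for $T=tT_{k,t}\dv$. The semigroup is strongly continuous and analytic on $L^r$. Thus, as $t\to0$, $T_{0,t}\to I$ and $T_{k,t}\to0$ ($k\ge1$) strongly on $L^r$.

\medskip
\noindent\emph{Functional calculus in $L^2$} (\cite{Mc}). For $k\ge1$ the map $f\mapsto T_{k,t}f$ is bounded from $L^2$ to $\cH$. By duality, $F\mapsto\int_0^\infty T_{k,t}F(t)\,dt/t$ is bounded from $\cH$ to $L^2$. Denote this last map by $\Pi$ when $k=M+1$. For suitable $c_1,c_2>0$ we have the Calder\'on reproducing formulas
\begin{equation}\label{eq2.2}
f=c_1\Pi(T_{1,t}f)=c_2\Pi(T_{1,t}e^{-t\sqrt L}f),\qquad f\in L^2 .
\end{equation}

\noindent\emph{Subordination.} With the probability measure $d\mu=\pi^{-1/2}\sigma^{-2}e^{-1/(4\sigma^2)}d\sigma$,
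\begin{equation}\label{eq2.3}
e^{-t\sqrt L}=\int_0^\infty e^{-\sigma^2t^2L}\,d\mu(\sigma).
\end{equation}

It is convenient to put \eqref{eq2.1} in weighted form.

\begin{lemma}\label{l2.1}
Suppose that $T$ satisfies \eqref{eq2.1}. Let $w=(1+|\cdot-x|/\rho)^N$, where $x\in\RR^n$, $\rho\ge t$ and $N\in\RR$. Then $\|wTf\|_s\le C_Nt^{n/s-n/r}\|wf\|_r$ for $f\in L^r$.
\end{lemma}

\begin{proof}
Let $Q_\nu=t(\nu+[0,1)^n)$, $\nu\in\ZZ^n$. Since $w(y)\le(1+|y-z|/t)^{|N|}w(z)$,
\[
\|wTf\|_{L^s(Q_\nu)}\le Ct^{n/s-n/r}\sum_{\nu'}(1+|\nu-\nu'|)^{|N|}e^{-c|\nu-\nu'|^2}\|wf\|_{L^r(Q_{\nu'})}.
\]
Convolution with a summable sequence maps $\ell^r$ into $\ell^s$.
\end{proof}

In particular, for $p_L<r\le2$ and every $N>0$,
\begin{equation}\label{eq2.4}
t^{-n/2}\|e^{-t^2L}f\|_{L^2(B(x,2t))}\le C_Nt^{-n/r}\big\|(1+|\cdot-x|/t)^{-N}f\big\|_r .
\end{equation}
Hence $\cN_hf\le C(\cM|f|^r)^{1/r}$. Choosing $r<q$, we get
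\begin{equation}\label{eq2.5}
\|\cN_hf\|_q\le C\|f\|_q,\qquad p_L<q\le2 .
\end{equation}

A single enlarged square function will absorb all tails and all changes of aperture. Set
\begin{gather*}
S_*F(x)=\Big(\iint_{\RR^{n+1}_+}\kappa\Big(\frac{x-y}t\Big)|F(y,t)|^2\,\frac{dy\,dt}{t^{n+1}}\Big)^{1/2},\\
\kappa(z)=\min\{|z|^{1-n},|z|^{-3n-1}\}.
\end{gather*}
Then $SF\le S_*F$ and $\int\kappa(z)(1+|z|)^{2n}dz<\infty$. For $g\ge0$, put
\[
g^*(y,t)=\sup_{r\ge t}\frac1{|B(y,r)|}\int_{B(y,r)}g .
\]

\begin{lemma}\label{l2.2}
Let $1\le q<2$ and $a=4/q-2\in(0,2]$. For every nonzero $0\le g\in L^2$,
\begin{equation}\label{eq2.6}
\|S_*F\|_q^q\le C\Big(\iint|F|^2(g^*)^{-a}\,\frac{dy\,dt}t\Big)^{q/2}\|g\|_2^{2-q}.
\end{equation}
Moreover, $\|S_*F\|_q\le C\|SF\|_q$.
\end{lemma}

\begin{proof}
Since $B(y,r)\subset B(x,r+|x-y|)$, we have $g^*(y,t)\le(1+|x-y|/t)^n\cM g(x)$. By Tonelli's theorem,
\[
\int(S_*F)^2(\cM g)^{-a}\,dx\le\int\kappa(z)(1+|z|)^{na}\,dz\,\iint|F|^2(g^*)^{-a}\,\frac{dy\,dt}t .
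\]
As $aq/2=2-q$, H\"older's inequality gives
\[
\int(S_*F)^q\le\Big(\int(S_*F)^2(\cM g)^{-a}\Big)^{q/2}\|\cM g\|_2^{2-q},
\]
and \eqref{eq2.6} follows.

For the last assertion assume $0<\|SF\|_q<\infty$ and take $g=(SF)^{q/2}$. For $\eta>0$, Jensen's inequality gives
\begin{align*}
\|g\|_2^2\ge\int(SF)^2(g+\eta)^{-a}
&=\iint|F|^2\Big(\frac1{t^n}\int_{B(y,t)}(g+\eta)^{-a}\Big)\frac{dy\,dt}t\\
&\ge c\iint|F|^2(g^*+\eta)^{-a}\,\frac{dy\,dt}t .
\end{align*}
Let $\eta\to0$ and apply \eqref{eq2.6}.
\end{proof}

\section{Comparison of the square functions and the non-tangential maximal functions}

We start with the main estimate.

\begin{theorem}\label{t3.1}
Let $1\le q<2$ and $f\in L^2$. If $u(t)=e^{-t^2L}f$ or $u(t)=e^{-t\sqrt L}f$, then
\[
\|S_*(t\nabla u)\|_q\le C\|\cN u\|_q .
\]
\end{theorem}

\begin{proof}
Assume $0<\|\cN u\|_q<\infty$. Let $k_t$ be the kernel of $e^{t^2\Delta}$ in the heat case and of $e^{-t\sqrt{-\Delta}}$ in the Poisson case. Let $D=\nabla$ in the first case and $D=(\nabla,\partial_t)$ in the second. Put
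\[
a=4/q-2,\qquad g=(\cN u)^{q/2},\qquad v(t)=k_t*g>0,\qquad V=|u|^2v^{-a-2}.
\]
Splitting $k_t$ over dyadic annuli shows that $v\le Cg^*$. Since $\|g\|_2^2=\|\cN u\|_q^q$, by \eqref{eq2.6} it suffices to prove
\begin{equation}\label{eq3.1}
\iint|\nabla u|^2v^{-a}\,t\,dy\,dt\le C\|g\|_2^2 .
\end{equation}

\noindent\textbf{Step I.} \emph{The function $V$ is bounded on average.} Fix $(y,t)$ and let $\alpha=t^{-n/2}\|u(t)\|_{L^2(B(y,t))}$. Then $\cN u\ge\alpha$ on $B(y,t)$. Since $k_t\ge ct^{-n}$ on $B(0,2t)$, we get $v(t)\ge c\alpha^{q/2}$ on $B(y,t)$, that is, $v(t)^{a+2}\ge c\alpha^2$ there. Hence
\[
\int_{B(y,t)}V(z,t)\,dz\le Ct^n .
\]
Summing over a grid of cubes of diameter $t$, we find $k_s*V(t)\le C$ for $t/2\le s\le t$. As $|k_s*G|^2\le k_s*|G|^2$, it follows that
\[
\int V(t)\,|k_s*G|^2\,dy\le C\|G\|_2^2,\qquad t/2\le s\le t .
\]
We apply this to $v(t)=k_t*g$ and to $Dv(t)=k_s*Dv(s)$, where $s=t/\sqrt2$ in the heat case and $s=t/2$ in the Poisson case. By Plancherel's theorem, $\int_0^\infty\|Dv(s)\|_2^2\,s\,ds=C\|g\|_2^2$. Therefore
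\begin{equation}\label{eq3.2}
\sup_{t>0}\int|u|^2v^{-a}\,dy+\iint V|Dv|^2\,t\,dy\,dt\le C\|g\|_2^2 .
\end{equation}

\noindent\textbf{Step II.} \emph{The energy.} For $\eta>0$ let $w=v+\eta$ and
\[
E(t)=\int|u|^2w^{-a}\,dy .
\]
By \eqref{eq3.2}, $0\le E\le C\|g\|_2^2$. On $(0,\infty)$, the map $t\mapsto u(t)$ is smooth with values in the domain of $L$. Also $w\ge\eta$, and $w$ and its derivatives are bounded in $y$, locally uniformly in $t$. This justifies the differentiations and integrations by parts below. Set
\[
J(t)=2\re\int A\nabla u\cdot\nabla(\bar uw^{-a})\,dy-a\int\nabla v\cdot\nabla(|u|^2w^{-a-1})\,dy .
\]
By ellipticity and Young's inequality,
\begin{equation}\label{eq3.3}
\begin{split}
J&\ge\int\big(2\lambda|\nabla u|^2w^{-a}-C|u||\nabla u||\nabla v|w^{-a-1}\big)\,dy\\
&\ge\lambda\int|\nabla u|^2w^{-a}\,dy-C\int V|\nabla v|^2\,dy .
\end{split}
\end{equation}

In the heat case $\partial_tu=-2tLu$ and $\partial_tv=2t\Delta v$, so $E'=-2tJ$. Thus
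\begin{equation}\label{eq3.4}
\int_{t_0}^{t_1}J(t)\,t\,dt\le C\|g\|_2^2
\end{equation}
for all $0<t_0<t_1<\infty$.

In the Poisson case $\partial_t^2u=Lu$ and $\partial_t^2v=-\Delta v$, so
\begin{align*}
E''&=J+\int\Big(2|\partial_tu|^2-4a\re(\bar u\,\partial_tu)\frac{\partial_tv}w+a(a+1)|u|^2\frac{|\partial_tv|^2}{w^2}\Big)w^{-a}\,dy\\
&\ge J-C\int V|\partial_tv|^2\,dy .
\end{align*}
By the mean value theorem, every interval $[s,2s]$ contains a point at which $|tE'(t)|\le2\sup E$. Since $tE''=(tE'-E)'$, we obtain \eqref{eq3.4} from \eqref{eq3.2} whenever $t_0$ and $t_1$ are such points.

In both cases, combine \eqref{eq3.2}--\eqref{eq3.4}, let $t_0\to0$ and $t_1\to\infty$, and then let $\eta\to0$. Monotone convergence gives \eqref{eq3.1}.
\end{proof}

\begin{corollary}\label{c3.2}
For $f\in L^2$, $k\ge1$ and $1\le q<2$,
\begin{gather}
\|S(T_{k,t}f)\|_q\lesssim\|\cN_hf\|_q,\label{eq3.5}\\
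\|S(T_{1,t}e^{-t\sqrt L}f)\|_1\lesssim\|S_Pf\|_1\lesssim\|\cN_Pf\|_1.\label{eq3.6}
\end{gather}
\end{corollary}

\begin{proof}
For either extension $u$ we have $T_{k,t}u(t)=-tT_{k-1,t}\dv(A\,t\nabla u(t))$. Lemma~\ref{l2.1} with $\rho=t$ and $N=-(3n+1)/2$ gives (compare \cite[\S4]{MP})
\[
\iint_{|x-y|<2t}|T_{k,t}u(t)|^2\,\frac{dy\,dt}{t^{n+1}}\le C\,S_*(t\nabla u)(x)^2 .
\]
In the heat case $T_{k,t}u(t)=2^{-k}T_{k,\sqrt2t}f$, and Theorem~\ref{t3.1} yields \eqref{eq3.5}. In the Poisson case Lemma~\ref{l2.2} yields the first inequality of \eqref{eq3.6}. The second is contained in Theorem~\ref{t3.1}.
\end{proof}

To estimate $\cN_P$ we subtract the heat semigroup from the Poisson semigroup. This device is used in \cite[\S7]{HM}, where it is credited to Auscher and Stein. Here it gives a pointwise bound.

\begin{lemma}\label{l3.3}
For $f\in L^2$ we have $\cN_Pf\le\cN_hf+CS_*(T_{1,t}f)$.
\end{lemma}

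\begin{proof}
Let $F(s)=T_{1,s}f=-\frac s2\partial_se^{-s^2L}f$. By \eqref{eq2.3},
\[
d(t):=e^{-t\sqrt L}f-e^{-t^2L}f=\int_0^\infty\beta(s/t)F(s)\,\frac{ds}s,
\]
where $\beta(\sigma)=2\mu((0,\sigma))$ for $\sigma<1$ and $\beta(\sigma)=-2\mu((\sigma,\infty))$ for $\sigma>1$. The formula for $\mu$ shows that
\[
\sigma^n|\beta(\sigma)|\le C\min\{\sigma^{n-1},\sigma^{3n+1}\}.
\]
In particular $\int|\beta|\,d\sigma/\sigma<\infty$. The right side is nondecreasing in $\sigma$, so $t^{-n}|\beta(s/t)|\le Cs^{-n}\kappa((x-z)/s)$ whenever $|x-z|<2t$. By the Cauchy--Schwarz inequality,
\[
\frac1{t^n}\int_{B(x,2t)}|d(t)|^2\le C\int_0^\infty\!\!\int_{B(x,2t)}\frac{|\beta(s/t)|}{t^n}|F(z,s)|^2\,\frac{dz\,ds}s\le C\,S_*F(x)^2 .
\]
Thus $\cN d\le CS_*F$.
\end{proof}

\section{Molecules and molecular decompositions}

The relation $Lb=b'$ is equivalent to $b-e^{-sL}b=\int_0^se^{-\tau L}b'\,d\tau$ for all $s>0$. It therefore has the same meaning in every $L^r$, $p_L<r<\widetilde p_L$, that contains $b$ and $b'$. By H\"older's inequality, a $(p,\eps,M)$-molecule $m$ is then an $(r,\eps,M)$-molecule for $p_L<r<p$, and $\|m\|_1\le C$.

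The splitting of scales in the next proof is that of \cite[Theorem 6.3]{HM}.

\begin{lemma}\label{l4.1}
Let $f=\sum\lambda_jm_j$, where the $m_j$ are $(p,\eps,M)$-molecules, $\sum|\lambda_j|<\infty$, and the series converges in $L^p$ or in $L^2$. Then $\|f\|_1+\|\cN_hf\|_1\le C\sum|\lambda_j|$.
\end{lemma}

\begin{proof}
The series converges absolutely in $L^1$. This gives the bound for $\|f\|_1$, and also convergence in $L^{\min\{p,2\}}$. So we may assume that $p\le2$ and that the series converges in $L^p$. By \eqref{eq2.5} it suffices to show $\|\cN_hm\|_1\le C$ for one molecule $m$. After a dilation, $l(Q)=1$, and then $\|m\|_p+\|b_M\|_p\le C$.

By \eqref{eq2.5}, $\int_{4Q}\cN_hm\le C$. Since $n/p+2M>n$, we can fix $0<\theta<1$ with $\gamma:=\theta(n/p+2M)>n$. Let $i\ge3$ and $x\in S_i(Q)$, and let $m^{(i)}$ be the restriction of $m$ to $2^{i+1}Q\setminus2^{i-2}Q$.

If $t\ge2^{i\theta}$, then by \eqref{eq2.1}
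\[
t^{-n/2}\|e^{-t^2L}m\|_2=t^{-n/2-2M}\|T_{M,t}b_M\|_2\le Ct^{-n/p-2M}\le C2^{-i\gamma}.
\]
If $t<2^{i\theta}$, we use that $m-m^{(i)}$ vanishes on $B(x,2^{i-3})$. For large $N$, \eqref{eq2.4} gives
\[
t^{-n/2}\|e^{-t^2L}(m-m^{(i)})\|_{L^2(B(x,2t))}\le Ct^{-n/p}(2^{-i}t)^N\le C2^{-i\gamma}.
\]
Hence $\cN_hm\le\cN_hm^{(i)}+C2^{-i\gamma}$ on $S_i(Q)$. By \eqref{eq2.5} and \eqref{eq1.2},
\[
\int_{S_i(Q)}\cN_hm\le C|2^iQ|^{1-1/p}\|m^{(i)}\|_p+C2^{i(n-\gamma)}\le C2^{-i\eps}+C2^{i(n-\gamma)},
\]
which is summable in $i$.
\end{proof}

For the converse we follow the scheme of \cite{CMS}, but with the stopping time familiar from martingale Hardy spaces \cite{He}. It requires no Whitney decomposition.

\begin{lemma}\label{l4.2}
Let $F\in\cH$ and $SF\in L^1$. Then $\Pi F=\sum\lambda_jm_j$ in $L^2$, where the $m_j$ are $(p,\eps,M)$-molecules and $\sum|\lambda_j|\le C\|SF\|_1$. If $F(t)=0$ for $t\le\delta$, all the cubes can be taken of sidelength greater than $\delta$.
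\end{lemma}

\begin{proof}
We may assume $p>2$.

\noindent\textbf{Step I.} For a dyadic cube $R$ let $W_R=R\times(l(R)/2,l(R)]$. These sets partition $\RR^{n+1}_+$. Put
\[
e_R=\frac1{|R|}\iint_{W_R}|F|^2\,\frac{dy\,dt}t,\qquad
S_dF(x)^2=\sum_{R\ni x}e_R,\qquad \sigma(R)^2=\sum_{R'\supseteq R}e_{R'} .
\]
Clearly $S_dF\le CS_*F$, and $\sigma(R)\le S_dF$ on $R$. For $k\in\ZZ$, the cubes with $\sigma(Q)>2^k$ lie in the set $\{S_dF>2^k\}$, which has finite measure by Lemma~\ref{l2.2}. Let $\mathcal Q_k$ consist of the maximal ones. Then
\begin{equation}\label{eq4.1}
\sum_k\sum_{Q\in\mathcal Q_k}2^k|Q|\le\sum_k2^k|\{S_dF>2^k\}|\le2\|S_dF\|_1\le C\|SF\|_1 .
\end{equation}
For $Q\in\mathcal Q_k$, let $F_{k,Q}$ be the restriction of $F$ to the union of the $W_R$ with $R\subseteq Q$ and $2^k<\sigma(R)\le2^{k+1}$. Each $R$ with $e_R>0$ is used exactly once. Thus $F=\sum F_{k,Q}$ in $\cH$, and $\Pi F=\sum\Pi F_{k,Q}$ in $L^2$. If $F(t)=0$ for $t\le\delta$, the terms with $l(Q)\le\delta$ vanish.

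Along a finite chain of cubes used in $F_{k,Q}$, the numbers $e_R$ add up to at most $\sigma(R_0)^2$, where $R_0$ is the smallest cube. Hence $S_dF_{k,Q}\le2^{k+1}\chi_Q$. In view of \eqref{eq4.1}, it remains to show that $\Pi G$ is a bounded multiple of a molecule adapted to $Q$, where $G=F_{k,Q}/(2^{k+1}|Q|)$.

\noindent\textbf{Step II.} Write $l=l(Q)$. The function $G$ is supported in $Q\times(0,l]$, and
\[
S_dG\le|Q|^{-1}\chi_Q,\qquad \|G\|_{\cH}=\|S_dG\|_2\le|Q|^{-1/2}.
\]
Define functions in $L^2$ by
\[
b_j=\int_0^l(t/l)^{2j}\,T_{M+1-j,t}G(t)\,\frac{dt}t,\qquad 0\le j\le M .
\]
Then $b_0=\Pi G$, and $l^2Lb_j=b_{j-1}$ because $L$ is closed.

Let $\varphi\in L^2\cap L^{p'}$ and $\Phi(t)=T_{M+1-j,t}^*\varphi$. Since $p_{L^*}<p'<2$, Lemma~\ref{l2.2}, together with \eqref{eq3.5} and \eqref{eq2.5} for $L^*$, gives $\|S_d\Phi\|_{p'}\le C\|\varphi\|_{p'}$. Applying the Cauchy--Schwarz inequality on each $W_R$, and then to the sum over $R\ni x$, we get
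\[
|\langle b_j,\varphi\rangle|\le\iint|G||\Phi|\,\frac{dy\,dt}t\le\int S_dG\,S_d\Phi\le C|Q|^{1/p-1}\|\varphi\|_{p'} .
\]
So $\|b_j\|_p\le C|Q|^{1/p-1}$, which gives \eqref{eq1.2} for $i=0,1$, up to a constant. For $i\ge2$ and any $N$, \eqref{eq2.1} and the Cauchy--Schwarz inequality give
\[
\|b_j\|_{L^p(S_i(Q))}\le C\int_0^lt^{n/p-n/2}e^{-c4^il^2/t^2}\|G(t)\|_2\,\frac{dt}t\le C_N2^{-iN}|Q|^{1/p-1}.
\]
Take $N=n+\eps$.
\end{proof}

\section{Characterization of the Hardy space}

\begin{proof}[Proof of Theorem~\ref{t1.1} (i)]
Let $f\in L^2$, and let $F$ be either $T_{1,t}f$ or $T_{1,t}e^{-t\sqrt L}f$. Both belong to $\cH$. By \eqref{eq2.2} and Lemmas~\ref{l4.2} and \ref{l4.1},
\[
\|f\|_1+\|\cN_hf\|_1\lesssim\|SF\|_1 .
\]
The first choice of $F$ and \eqref{eq3.5} give $\|f\|_1\lesssim\|S_hf\|_1\approx\|\cN_hf\|_1$. The second choice, \eqref{eq3.6}, and Lemmas~\ref{l3.3} and \ref{l2.2} give
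\[
\|\cN_hf\|_1\lesssim\|S_Pf\|_1\lesssim\|\cN_Pf\|_1\lesssim\|\cN_hf\|_1+\|S_hf\|_1\lesssim\|\cN_hf\|_1 .\qedhere
\]
\end{proof}

To identify the completions we cut off the small scales, as sketched in \cite{HM2}. Let
\[
\Theta_\delta=\frac2{(M+1)!}\int_0^\delta T_{M+2,t}\,\frac{dt}t=I-\sum_{k=0}^{M+1}\frac{T_{k,\delta}}{k!}.
\]
The integral converges strongly on $L^p$, and $\Theta_\delta\to0$ strongly as $\delta\to0$.

\begin{lemma}\label{l5.1}
If $f\in\widehat H^1_L$, then $\Theta_\delta f\in\widehat H^1_L$ for small $\delta$, and $\|\Theta_\delta f\|_{\widehat H^1_L}\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Cut each molecule in a representation of $f$ along its annuli. This gives $f=\sum\lambda_\nu\varphi_\nu$ in $L^p$, where $\sum|\lambda_\nu|<\infty$, each $\varphi_\nu$ is supported in a cube $Q_\nu$ with $l(Q_\nu)\ge\delta_0>0$, and $\|\varphi_\nu\|_p\le|Q_\nu|^{1/p-1}$.

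Fix one such pair $\varphi,Q$, with center $x_Q$ and sidelength $l$, and let $\delta\le\delta_0$. Put
\[
b_j=\frac2{(M+1)!}\int_0^\delta(t/l)^{2j}\,T_{M+2-j,t}\varphi\,\frac{dt}t,\qquad 0\le j\le M .
\]
Then $b_0=\Theta_\delta\varphi$ and $l^2Lb_j=b_{j-1}$. With $w=(1+|\cdot-x_Q|/l)^{n+\eps}$, Lemma~\ref{l2.1} gives $\|wb_j\|_p\le C(\delta/l)^{2j}\|\varphi\|_p$ for $j\ge1$. Applied to the second formula for $\Theta_\delta$, it also gives
\[
\|wb_0\|_p^2\le\|w^2\Theta_\delta\varphi\|_p\|\Theta_\delta\varphi\|_p\le C\|\varphi\|_p\|\Theta_\delta\varphi\|_p .
\]
Thus $\Theta_\delta\varphi_\nu$ is $c_\nu(\delta)$ times a molecule adapted to $Q_\nu$, where $0\le c_\nu(\delta)\le C$ and $c_\nu(\delta)\to0$ as $\delta\to0$. By dominated convergence, $\sum|\lambda_\nu|c_\nu(\delta)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1.1} (ii)]
Let $X=\{f\in L^2:S_hf\in L^1\}$, with any of the four equivalent norms in (i), and let $\mathcal D=\widehat H^1_L\cap L^2$. By (i) and Lemma~\ref{l4.1},
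\begin{equation}\label{eq5.1}
\|S_hf\|_1\lesssim\|f\|_{H^1_L}\le\|f\|_{\widehat H^1_L},\qquad f\in\mathcal D .
\end{equation}
In particular $\mathcal D\subset X$.

Let $f\in X$ and $F=T_{1,t}f$. Since $T_{M+1,t}T_{1,t}=2^{-M-2}T_{M+2,\sqrt2t}$,
\[
\Theta_\delta f=c_1\Pi(\chi_{\{t\le\delta/\sqrt2\}}F),\qquad f-\Theta_\delta f=c_1\Pi(\chi_{\{t>\delta/\sqrt2\}}F).
\]
By Lemma~\ref{l4.2}, $f-\Theta_\delta f\in\mathcal D$ and
\begin{equation}\label{eq5.2}
\|f-\Theta_\delta f\|_{\widehat H^1_L}\le C\|S_hf\|_1 .
\end{equation}
By Lemmas~\ref{l4.2} and \ref{l4.1} and dominated convergence,
\[
\|\cN_h\Theta_\delta f\|_1\le C\|S(\chi_{\{t\le\delta/\sqrt2\}}F)\|_1\to0 .
\]
So $\mathcal D$ is dense in $X$. If $f\in\mathcal D$, Lemma~\ref{l5.1} allows us to let $\delta\to0$ in \eqref{eq5.2}. Together with \eqref{eq5.1}, this shows that all six norms are equivalent on $\mathcal D$.

Finally, let $f\in\widehat H^1_L$. Then $f\in L^{\min\{p,2\}}$, so $f-\Theta_\delta f\in L^2$ by \eqref{eq2.1}. By Lemma~\ref{l5.1}, $\mathcal D$ is dense in $\widehat H^1_L$, and hence in $\widetilde H^1_L$. It is also dense in $H^1_L$, because finite linear combinations of molecules are dense there and belong to $\widehat H^1_L$.
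\end{proof}

\noindent\emph{Remark.} In \cite{HM2} the condition \eqref{eq1.2} is imposed with a sum over $i$ and $k$ in place of a supremum. The proof covers this variant too, since the molecules constructed in Lemmas~\ref{l4.2} and \ref{l5.1} have a factor $2^{-in/p}$ to spare.

\section{Molecular series that converge only in $L^1$}

We conclude by showing that the convergence requirement in the definition of $H^1_L$ cannot be dropped. The coefficients below are of the type used by Frehse \cite{Fr} to produce unbounded solutions.

\begin{proposition}\label{p6.1}
Let $n\ge3$, $\eps>0$ and $M>n/4$. There exist an operator $L$ and a function $f\in L^1\cap L^2$ such that $f=\sum\lambda_jm_j$ in $L^1$, with $(2,\eps,M)$-molecules $m_j$ and $\sum|\lambda_j|<\infty$, but $\cN_hf\notin L^1$.
\end{proposition}

\begin{proof}
Let $\gamma=-\frac14+\sqrt{-1}$. The number $\gamma(\gamma+n-2)/(n-1)$ is not real, so it has a square root $\zeta$ with $\re\zeta>0$. Let $P_x=xx^T/|x|^2$ and $A(x)=\zeta^{-1}P_x+\zeta(I-P_x)$. This matrix is bounded and elliptic, and in polar coordinates
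\[
-L=\zeta^{-1}\Big(\partial_r^2+\frac{n-1}r\partial_r\Big)+\frac\zeta{r^2}\Delta_{S^{n-1}} .
\]
For $Y(x)=x_1|x|^{\gamma-1}$ and radial $\phi$, the choice of $\zeta$ gives
\[
-L(Y\phi)=\zeta^{-1}Y\Big(\phi''+\frac{n-1+2\gamma}r\phi'\Big),\qquad x\ne0 .
\]
Consequently $U(x,s)=s^{-n/2-\gamma}Y(x)e^{-\zeta|x|^2/(4s)}$ solves $\partial_sU=-LU$ for $x\ne0$. The map $s\mapsto U(s)$ is smooth into $W^{1,2}(\RR^n)$, and functions vanishing near $0$ are dense in that space. So the equation holds in $L^2$, and $e^{-\tau L}U(s)=U(s+\tau)$. Since $L^kU=(-\partial_s)^kU$,
\begin{equation}\label{eq6.1}
|(sL)^kU(x,s)|\le C_ks^{1/8}\,s^{-n/2}\big(|x|/\sqrt s\big)^{-1/4}e^{-c|x|^2/s}.
\end{equation}

Define
\[
f_s=\sum_{k=0}^{M-1}\frac{(sL)^kU(s)}{k!},\qquad
b_k=-\frac{s^{-k}}{(M-1)!}\int_{s/4}^s\tau^{M-1}L^{M-k}U(\tau)\,d\tau .
\]
We have $\partial_sf_s=-s^{M-1}L^MU(s)/(M-1)!$. Hence $b_0=f_s-f_{s/4}$. Moreover $sLb_k=b_{k-1}$, and $b_0,\dots,b_M$ obey the bound \eqref{eq6.1}. Therefore $f_s-f_{s/4}$ is $Cs^{1/8}$ times a molecule adapted to the cube of sidelength $\sqrt s$ centered at $0$. Since also $\|f_s\|_1\le Cs^{1/8}$, the function $f=f_1$ has the required representation
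\[
f=\sum_{j\ge0}(f_{4^{-j}}-f_{4^{-j-1}})\quad\text{in }L^1 .
\]

On the other hand, $e^{-t^2L}f=\sum_{k<M}L^kU(1+t^2)/k!$. For large $t$, the term $k=0$ has norm comparable to $t^{-n/2+1/4}$ in $L^2(B(0,t))$. By \eqref{eq6.1}, the other terms are smaller by a factor $O(t^{-2})$. Taking $y=0$ and $t=2|x|$ in the definition of $\cN_h$, we get $\cN_hf(x)\ge c|x|^{-n+1/4}$ for large $|x|$.
\end{proof}

\end{document}
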